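\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Kh}{\mathsf{Kh}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ults}{\ensuremath{\mathrm{LTS}^{\mathrm{U}}}}
\newcommand{\ts}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\textsf{#1}}
\renewcommand{\emptyset}{\varnothing}

\title{Truth Tables for Uncertainty-Based Knowing How Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main results about the multi-agent logic of
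\emph{knowing how} with indistinguishable plans: strong completeness and
$\NP$-completeness of satisfiability. Both follow from one lemma, which says
exactly which truth tables come from models. First, we obtain completeness from
that of propositional logic. Along the way we show that one formula, previously
taken to be derivable, has to be an axiom when there are several agents. Second,
we obtain the complexity bound by deleting rows from a table, with no appeal to
the axioms. Finally, we apply the same argument to knowing how over linear plans.
\end{abstract}

\section{Introduction}\label{sec:intro}

Epistemic logic~\cite{Hintikka} began as the study of \emph{knowing that}. Among
the other kinds of knowledge it now covers is \emph{knowing how}.
Wang~\cite{Wang15,Wang18} formalized this notion with a modality
$\Kh(\psi,\varphi)$, true in a transition system when some plan can be relied on
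to lead from the $\psi$-states to $\varphi$-states. Areces, Fervari, Saravia and
Vel\'azquez-Quesada~\cite{AFSV21,AFSV23} made the semantics multi-agent and more
epistemic. Each of their agents considers only some plans, and may confuse one
with another. Their main results are a strongly complete axiomatization and the
$\NP$-completeness of satisfiability.

The proofs in~\cite{AFSV23} are built on top of one another. A canonical model is
defined, and a truth lemma is derived from several auxiliary propositions. A
recursive selection function with six clauses then extracts a small part of that
model, and a second truth lemma shows that this part suffices. A model checking
algorithm completes the upper bound.

Most of this work can be avoided by forgetting the transitions. What remains of
a model is a table, with a row for each state and a column for each formula. We
show that such tables are characterized by four conditions, which only ask
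whether a column is full, empty, or included in another. The axioms express these
conditions, and this gives completeness. The conditions also survive the deletion
of all but quadratically many rows, and this gives the upper bound. Selecting
states in a model is delicate because a discarded state may be a successor that
some plan needs. In a table there are no successors to lose.

\paragraph{Our contributions.}
\begin{enumerate}
\item We characterize the truth tables of models (Lemma~\ref{lem:main}). This
  takes the only induction on formulas in the paper.
\item We deduce soundness and strong completeness (Theorem~\ref{th:complete})
  without carrying out derivations in the calculus.
\item We deduce $\NP$-completeness and a quadratic model property
  (Theorem~\ref{th:np}). The proof uses no axioms, canonical model, recursive
  selection or model checking.
\end{enumerate}
Apart from the lemma, the proofs use only the completeness of classical
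propositional logic and the $\NP$-hardness of its satisfiability problem.

The completeness theorem needs one correction. The proof in~\cite{AFSV23} uses
$\Kh_i(\bot,\bot)$ as a derived theorem. With one agent the formula is derivable,
and our result is exactly the one stated there. With several agents it is valid
but not derivable (Proposition~\ref{prop:cond}), so we list it among the axioms.

\paragraph{Outline of the article.}
Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:sem} fixes the
semantics. Section~\ref{sec:tables} proves the lemma. Sections~\ref{sec:axiom}
and~\ref{sec:np}, which are independent of each other, prove the two theorems.
Section~\ref{sec:final} concludes.

\section{A short review of the literature}\label{sec:lit}

The idea of realizing $\Kh(\alpha,\beta)$ by one action that links every
$\alpha$-state to every $\beta$-state is due to Wang~\cite{Wang15}. It underlies
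the canonical model of~\cite{AFSV21,AFSV23}, it reappears
in~\cite{ACCFS23,ABCCDF26}, and we use it too. Our tables are quasi-models in the
tradition of Hintikka sets. Our choice of rows in the completeness proof follows
the usual treatment of the universal modality~\cite{BRV,GP92}.

Keeping one state for each existential requirement is the classical argument for
S5~\cite{Ladner}, and the selection function of~\cite{AFSV23} is a recursive
relative of it. For Wang's original logic, a $\Sigma^p_2$ upper bound was given
in~\cite{ACCFS23} and recently improved to $\NP$ in~\cite{ABCCDF26}. The latter
is the work closest to Section~\ref{sec:np}, since it also records failed
inclusions between preconditions and postconditions. It reduces the problem to
conjunctions of unnested modal literals, analyses positive, negative and mixed
conjunctions in turn, and translates them into S5. Tables handle nesting and both
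signs at once, so these steps are not needed (see Section~\ref{sec:linear}).

\section{Uncertainty-based semantics}\label{sec:sem}

We recall the setting of~\cite{AFSV23}. Fix a countable non-empty set $\Prop$ of
propositional symbols, a countably infinite set $\Act$ of actions, and a finite
non-empty set $\Agt$ of agents. Formulas are given by
\[
\varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid \Kh_i(\varphi,\varphi)
\qquad (p\in\Prop,\ i\in\Agt),
\]
with the usual Boolean abbreviations. We also write
$\A\varphi := \bigvee_{i\in\Agt}\Kh_i(\neg\varphi,\bot)$ and
$\E\varphi:=\neg\A\neg\varphi$. A \emph{plan} is an element of $\Act^*$.

\begin{definition}[Models]
An \emph{uncertainty-based labeled transition system} (\ults), or \emph{model},
is a tuple $\langle W,R,\{S_i\}_{i\in\Agt},V\rangle$. Here $W\neq\emptyset$,
$V:W\to 2^{\Prop}$, and $R$ assigns a relation $R_a\subseteq W\times W$ to each
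action $a$.\footnote{In~\cite{AFSV23}, $R_a$ may be undefined. This has the same
effect as $R_a=\emptyset$: a plan containing $a$ is nowhere strongly executable.}
Each $S_i$ is a non-empty family of non-empty, pairwise disjoint sets of plans,
the indistinguishability classes of agent $i$.
\end{definition}

For a plan $\sigma=a_1\cdots a_k$, let $R_\sigma$ be the composition of
$R_{a_1},\dots,R_{a_k}$ (the identity if $k=0$). The plan is \emph{strongly
executable} at $u$ if, for each $j<k$, every state in $R_{a_1\cdots a_j}(u)$ has
an $R_{a_{j+1}}$-successor. In that case $R_\sigma(u)\neq\emptyset$.

\begin{definition}[Truth sets]
The set $\ts{\xi}\subseteq W$ of states satisfying $\xi$ is defined as usual for
propositional symbols and Boolean connectives. A set of plans $\pi$ is a
\emph{witness} for $\Kh_i(\psi,\varphi)$ if, for all $\sigma\in\pi$ and
$u\in\ts{\psi}$, the plan $\sigma$ is strongly executable at $u$ and
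$R_\sigma(u)\subseteq\ts{\varphi}$. The set $\ts{\Kh_i(\psi,\varphi)}$ is $W$ if
$S_i$ contains a witness, and $\emptyset$ otherwise.
\end{definition}

\section{Truth tables}\label{sec:tables}

Let $\Sigma$ be a set of formulas closed under subformulas, finite or not.

\begin{definition}[Coherent tables]
A \emph{$\Sigma$-table} consists of a non-empty set $W$ of \emph{rows} and a
\emph{column} $[\xi]\subseteq W$ for each $\xi\in\Sigma$, such that
$[\neg\xi]=W\setminus[\xi]$ and $[\xi\vee\zeta]=[\xi]\cup[\zeta]$ whenever these
formulas are in $\Sigma$. A formula $\Kh_i(\alpha,\beta)\in\Sigma$ is
\emph{accepted} if its column is $W$. The table is \emph{coherent} if every
$\kappa=\Kh_i(\psi,\varphi)\in\Sigma$ satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $[\kappa]$ is $W$ or $\emptyset$.
\item[(C2)] If $[\psi]=\emptyset$, then $\kappa$ is accepted.
\item[(C3)] If $\kappa$ is accepted and $[\psi]\neq\emptyset$, then
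  $[\varphi]\neq\emptyset$.
\item[(C4)] If $[\psi]\subseteq[\alpha]$ and $[\beta]\subseteq[\varphi]$ for
  some accepted $\Kh_i(\alpha,\beta)$, then $\kappa$ is accepted.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:main}
A $\Sigma$-table with set of rows $W$ is coherent if and only if there is a model
with domain $W$ in which $\ts{\xi}=[\xi]$ for all $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Condition (C1) is part of the semantics. For (C2), every member of
the non-empty family $S_i$ is a witness. For (C3), a witness in $S_i$ contains a
plan, and this plan leads from any $\psi$-state to at least one $\varphi$-state.
For (C4), a witness for $\Kh_i(\alpha,\beta)$ is also one for $\kappa$.

$(\Rightarrow)$ As $\Sigma$ is countable, we can choose distinct actions: one
action $a_\lambda$ for each accepted $\lambda=\Kh_i(\alpha,\beta)$, and a further
action $d$. Put
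\[
R_{a_\lambda}:=[\alpha]\times[\beta],
\]
and give all other actions, including $d$, the empty relation. Let $S_i$ consist
of $\{d\}$ and the sets $\{a_\lambda\}$ with $\lambda$ an accepted
$\Kh_i$-formula. Let $V(w):=\{p\in\Prop\cap\Sigma\mid w\in[p]\}$. This defines a
model.

We prove $\ts{\xi}=[\xi]$ by induction on $\xi\in\Sigma$. The atomic and Boolean
cases are immediate. Let $\kappa=\Kh_i(\psi,\varphi)$, so that $\ts{\psi}=[\psi]$
and $\ts{\varphi}=[\varphi]$ by the inductive hypothesis. By (C1), it suffices to
show that $\kappa$ is accepted if and only if it has a witness in $S_i$.

If $\kappa$ is accepted, then every $u\in[\psi]$ has
$R_{a_\kappa}(u)=[\varphi]$, which is non-empty by (C3). So $\{a_\kappa\}$ is a
witness.

Conversely, suppose $\kappa$ has a witness in $S_i$. By (C2), we may assume there
is some $u\in[\psi]$. The witness is then not $\{d\}$, so it is $\{a_\lambda\}$
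for some accepted $\lambda=\Kh_i(\alpha,\beta)$. Every state in $[\psi]$ has an
$R_{a_\lambda}$-successor, so $[\psi]\subseteq[\alpha]$. Hence
$[\beta]=R_{a_\lambda}(u)\subseteq[\varphi]$, and $\kappa$ is accepted by (C4).
\end{proof}

\section{Axiomatization}\label{sec:axiom}

Table~\ref{tab:ax} shows the system of~\cite{AFSV23} together with \ax{COND},
which we discuss after the theorem. As usual, $\Gamma\vdash\theta$ means that
$\bigwedge\Gamma_0\to\theta$ is a theorem for some finite
$\Gamma_0\subseteq\Gamma$. We write $\Gamma\models\theta$ if $\theta$ holds at
every state of every model at which all of $\Gamma$ holds.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
\ax{TAUT}  & all instances of propositional tautologies\\
\ax{DISTA} & $\A(\varphi\to\psi)\to(\A\varphi\to\A\psi)$\\
\ax{TA}    & $\A\varphi\to\varphi$\\
\ax{MP}    & from $\varphi$ and $\varphi\to\psi$ infer $\psi$\\
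\ax{NECA}  & from $\varphi$ infer $\A\varphi$\\
\midrule
\ax{4KhA}  & $\Kh_i(\psi,\varphi)\to\A\Kh_i(\psi,\varphi)$\\
\ax{5KhA}  & $\neg\Kh_i(\psi,\varphi)\to\A\neg\Kh_i(\psi,\varphi)$\\
\ax{COND}  & $\Kh_i(\bot,\bot)$\\
\ax{KhE}   & $(\E\psi\wedge\Kh_i(\psi,\varphi))\to\E\varphi$\\
\ax{KhA}   & $(\A(\psi\to\alpha)\wedge\Kh_i(\alpha,\beta)\wedge
             \A(\beta\to\varphi))\to\Kh_i(\psi,\varphi)$\\
\bottomrule
\end{tabular}
\caption{The axiom system.}\label{tab:ax}
\end{table}

Regard the propositional symbols and all formulas $\Kh_i(\psi,\varphi)$ as
independent atoms. An \emph{assignment} $v$ gives truth values to these atoms,
and we write $v\Vdash\xi$ if $\xi$ then evaluates to true. We use the strong
completeness of classical propositional logic in the following form.
\begin{quote}
(PC) If a set $\Delta$ of formulas contains all tautologies and is closed under
modus ponens, then $\xi\in\Delta$ if and only if every assignment satisfying
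$\Delta$ satisfies $\xi$.
\end{quote}

\begin{theorem}\label{th:complete}
The system in Table~\ref{tab:ax} is sound and strongly complete for the class of
all \ults s: $\Gamma\vdash\theta$ if and only if $\Gamma\models\theta$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of all formulas.

\emph{Soundness.} By Lemma~\ref{lem:main}, the truth sets of any model form a
coherent table. By (C2) and (C3), $\Kh_i(\neg\xi,\bot)$ holds exactly when
$\ts{\xi}=W$. So $\A$ is the universal modality, and the first block is sound.
In the second block, \ax{4KhA} and \ax{5KhA} follow from (C1), and the other
three axioms follow from (C2), (C3) and (C4), respectively.

\emph{Completeness.} Suppose $\Gamma\nvdash\theta$. Applying (PC) to
$\{\xi\mid\Gamma\vdash\xi\}$, we get an assignment $g$ that satisfies $\Gamma$
and all theorems, but not $\theta$. The set
$\Delta:=\{\xi\mid g\Vdash\A\xi\}$ contains all tautologies by \ax{NECA}, and is
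closed under modus ponens by \ax{DISTA}. Let $W$ be the set of assignments
satisfying $\Delta$, and put $[\xi]:=\{v\in W\mid v\Vdash\xi\}$. By \ax{TA} we
have $g\in W$, so this is a $\Sigma$-table. By (PC),
\[
g\Vdash\A\xi \quad\text{if and only if}\quad [\xi]=W.
\]
Thus $g\Vdash\E\xi$ says that $[\xi]\neq\emptyset$, and
$g\Vdash\A(\xi\to\zeta)$ says that $[\xi]\subseteq[\zeta]$.

By \ax{4KhA} and \ax{5KhA}, the column of a $\Kh_i$-formula is $W$ if $g$
satisfies the formula, and $\emptyset$ otherwise. So (C1) holds, and being
accepted is the same as being satisfied by $g$. Evaluated under $g$, axiom
\ax{KhE} is now (C3), and \ax{KhA} is (C4). Finally, (C2) is the case
$\alpha=\beta=\bot$ of (C4), by \ax{COND}. Lemma~\ref{lem:main} gives a model in
which the state $g$ satisfies $\Gamma$ but not $\theta$.
\end{proof}

In~\cite{AFSV23}, \ax{COND} is derived by passing from $\A\neg\psi$ to
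$\Kh_i(\psi,\bot)$ for a given agent $i$. However, $\A$ is a disjunction, so it
provides this only for some agent. The next proposition shows that the gap cannot
be filled. Theorem~\ref{th:complete} does not depend on it.

\begin{proposition}\label{prop:cond}
The valid formulas \ax{COND} are derivable from the rest of Table~\ref{tab:ax} if
and only if there is just one agent.
\end{proposition}

\begin{proof}
With one agent $i$, \ax{NECA} gives $\A\top$, which is $\Kh_i(\neg\top,\bot)$. It
also gives $\A(\bot\to\neg\top)$ and $\A(\bot\to\bot)$. Then \ax{KhA} yields
$\Kh_i(\bot,\bot)$.

Now let $1$ and $2$ be distinct agents. Translate formulas into propositional
logic by recursively replacing $\Kh_1(\psi,\varphi)$ with $\psi\to\varphi$, and
$\Kh_j(\psi,\varphi)$ with $\bot$ for $j\neq1$. The translations of $\A\xi$ and
$\E\xi$ are equivalent to that of $\xi$. It follows that every axiom other than
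\ax{COND} becomes a tautology, and that both rules preserve this property. But
$\Kh_2(\bot,\bot)$ becomes $\bot$.
\end{proof}

So \ax{COND} is the least that must be added. Alternatively, one can keep the
original axioms and define $\A\varphi$ as
$\bigwedge_{i\in\Agt}\Kh_i(\neg\varphi,\bot)$. The derivation above then gives
\ax{COND} for every agent, and the proof of Theorem~\ref{th:complete} applies
unchanged.

\section{Finite model property and complexity}\label{sec:np}

\subsection{Complexity via row deletion}

\begin{theorem}\label{th:np}
Satisfiability over \ults s is $\NP$-complete. Moreover, a satisfiable formula
with $n$ subformulas has a model with at most $n^2$ states.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of the $n$ subformulas of $\theta$. By
Lemma~\ref{lem:main}, $\theta$ is satisfiable if and only if some coherent
$\Sigma$-table has $[\theta]\neq\emptyset$.

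Given such a table, keep one row from each non-empty set of the form $[\alpha]$
or $[\alpha]\setminus[\beta]$, with $\alpha,\beta\in\Sigma$, and delete all other
rows. At most $n+n(n-1)=n^2$ rows remain, and one of them is in $[\theta]$. The
same columns are empty as before, the same inclusions between columns hold, and
by (C1) the same formulas are accepted. So the smaller table is coherent, and
Lemma~\ref{lem:main} turns it into a model with at most $n^2$ states.

To decide satisfiability, guess a matrix of bits with $n$ columns and at most
$n^2$ rows. Check that it is a $\Sigma$-table, that $[\theta]\neq\emptyset$, and
that (C1)--(C4) hold. This takes $O(n^2)$ comparisons of columns, so the problem
is in $\NP$. It is $\NP$-hard because it contains propositional
satisfiability~\cite{Cook}.
\end{proof}

The model obtained is finite in every respect: only the actions $a_\lambda$ can
have transitions, and each $S_i$ consists of at most $n+1$ singletons, each
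containing a one-step plan.

\subsection{Linear plans}\label{sec:linear}

In Wang's semantics there is one agent, and $\Kh(\psi,\varphi)$ holds when
$\{\sigma\}$ is a witness for some plan $\sigma\in\Act^*$. A small change to the
argument gives a new proof of the main result of~\cite{ABCCDF26}.

\begin{theorem}[\cite{ABCCDF26}]
Satisfiability under Wang's semantics is $\NP$-complete.
\end{theorem}

\begin{proof}
Given a $\Sigma$-table, form a graph on $\Sigma$ with an edge from $\alpha$ to
$\beta$ if $[\alpha]\subseteq[\beta]$ or $\Kh(\alpha,\beta)$ is accepted. Replace
(C4) by
\begin{enumerate}
\item[(C4$'$)] If there is a path from $\psi$ to $\varphi$, then
  $\kappa=\Kh(\psi,\varphi)$ is accepted.
\end{enumerate}
We claim that Lemma~\ref{lem:main} then holds for Wang's semantics. In the table
of a model, (C1)--(C3) hold as before. Each edge from $\alpha$ to $\beta$ has a
plan witnessing $\Kh(\alpha,\beta)$, namely the empty plan in the case of an
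inclusion. Concatenating these plans along a path gives (C4$'$).

For the converse, use the same relations and valuation. Only the last paragraph
of the proof changes. Suppose $[\psi]\neq\emptyset$ and $\sigma$ witnesses
$\kappa$. No action of $\sigma$ has an empty relation, so
$\sigma=a_{\lambda_1}\cdots a_{\lambda_k}$ with $k\geq0$ and each
$\lambda_j=\Kh(\alpha_j,\beta_j)$ accepted. Let $U_j$ be the set reached from
$[\psi]$ by the first $j$ actions. By strong executability,
$\emptyset\neq U_{j-1}\subseteq[\alpha_j]$, and therefore $U_j=[\beta_j]$. Since
$U_0=[\psi]$ and $U_k\subseteq[\varphi]$, the sequence
$\psi,\alpha_1,\beta_1,\dots,\alpha_k,\beta_k,\varphi$ is a path. So $\kappa$ is
accepted.

Row deletion does not change the graph, and (C4$'$) can be checked in polynomial
time. Hence the proof of Theorem~\ref{th:np} applies.
\end{proof}

\section{Final remarks}\label{sec:final}

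Whether a table comes from a model depends only on which columns are full, which
are empty, and which are included in which. The universal modality can express
these facts, and quadratically many rows can preserve them. The first observation
gives the completeness theorem, and the second gives the complexity bound.

\paragraph{Future work.}
Other notions of executability, and modalities for groups of agents, are proposed
in~\cite{AFSV23}. It would be interesting to know which of them have coherence
conditions of the same kind. Whenever they do, and the conditions can be checked
in polynomial time, row deletion places satisfiability in $\NP$.

\end{document}
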